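\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\PP}{\mathbb{P}}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the phase transitions for\\
unregularized M-estimators in single index models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koriyama and Bellec showed that, in a Gaussian single index model with
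$n/p\to\delta$, the three equations describing the unregularized M-estimator
have a solution exactly when $\delta$ exceeds an explicit threshold
$\delta_\infty$, and that the solution is then unique. Their proof rests on
Lagrange multipliers and weak compactness in a Hilbert space. We give a short
proof that needs neither. The first equation is solved by the intermediate
value theorem. The other two say that a quadratic polynomial in two variables
is stationary, which we deduce from the inequality defining the proximal
operator. We also reprove that $\delta_\infty$ is the threshold for the
existence of the estimator itself, using a least squares computation in place
of the approximate kinematic formula. Both proofs are self-contained, and one
of the original assumptions turns out to be unnecessary.
\end{abstract}

\section{Introduction}

Consider independent, identically distributed pairs
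$(\bm x_i,y_i)\in\R^p\times\mathcal Y$, $i\in[n]$, with
$\bm x_i\sim N(0,I_p)$ and $\mathcal Y\subset\R$. Suppose that the law of $y_i$
given $\bm x_i$ is a fixed function of $\bm x_i^\top\bm w$, for a unit vector
$\bm w$. Given convex losses $\ell_y:\R\to\R$, an M-estimator is a point that
attains
\begin{equation}\label{eq:inf}
  \inf_{\bm b\in\R^p}\ \sum_{i=1}^n \ell_{y_i}(\bm x_i^\top\bm b).
\end{equation}
There may be no such point when some of the losses are monotone. We work in the
limit $n/p\to\delta\in(1,\infty)$.

For logistic regression, \citet{cs} found the value of $\delta$ above which the
estimator exists with high probability; the case without signal goes back to
\citet{cover}. Above that value, \citet{sc} describe the estimator through a
system in $(a,\sigma,\gamma)\in\R\times\R_{>0}\times\R_{>0}$:
\begin{equation}\label{eq:system}
\begin{aligned}
  \gamma^{-2}\delta^{-1}\sigma^2
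     &=\E\big[\ell_Y'(\prox[\gamma\ell_Y](aU+\sigma G))^2\big],\\
  0  &=\E\big[U\,\ell_Y'(\prox[\gamma\ell_Y](aU+\sigma G))\big],\\
  \sigma(1-\delta^{-1})
     &=\E\big[G\,\prox[\gamma\ell_Y](aU+\sigma G)\big].
\end{aligned}
\end{equation}
Here $(U,Y)$ is a copy of $(\bm x_1^\top\bm w,y_1)$, the variable
$G\sim N(0,1)$ is independent of it, and $\prox[f](x)$ is the minimizer of
$z\mapsto f(z)+(x-z)^2/2$.

\citet{scc} proved solvability of the system for logistic regression without
signal. The general case is due to \citet{kb}, who showed that one threshold
$\delta_\infty$ governs both \eqref{eq:inf} and \eqref{eq:system}. They study
\eqref{eq:system} through a convex program over random variables, following
\citet{mrsy} and \citet{bk}. A related variational problem for multi-index
models appears in \citet{ams}. More recently, \citet{pl} obtained limiting
equations for logistic fits with an intercept and bootstrap weights, and
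\citet{lr} gave finite sample existence conditions for Poisson regression that
are sharp up to constants.

This paper gives simpler proofs of the two theorems of \citet{kb}.
\begin{itemize}
\item For the system \eqref{eq:system}, we use only the intermediate value
  theorem, compactness in $\R^2$, the Cauchy--Schwarz inequality and the basic
  convergence theorems for integrals.
\item For the problem \eqref{eq:inf}, we reduce existence to a count in a
  one-parameter fit, which the law of large numbers then evaluates.
\end{itemize}

\section{Main Result}

The derivative of a strictly convex $C^1$ function either changes sign or never
vanishes. Accordingly, set
\[
  C_y=\begin{cases}
    \{0\}       &\text{if $\ell_y'$ changes sign, that is, $\ell_y$ is coercive},\\
    (-\infty,0] &\text{if $\ell_y'>0$},\\
    [0,\infty)  &\text{if $\ell_y'<0$},
  \end{cases}
  \qquad d_y(x)=\dist(x,C_y).
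\]
The function $d_y(x)$ equals $|x|$, $\max(x,0)$ or $\max(-x,0)$ respectively.
It is $1$-Lipschitz and positively homogeneous. Let $\Omega_\vee$ be the event
that $\ell_Y$ is coercive, and write $\|V\|=\E[V^2]^{1/2}$.

\begin{example}
For the binomial loss $q\log(1+e^t)-yt$, which is the logistic loss when $q=1$,
we have $C_0=(-\infty,0]$, $C_q=[0,\infty)$ and $C_y=\{0\}$ for $0<y<q$. For
the Poisson loss $e^t-yt$ we have $C_0=(-\infty,0]$ and $C_y=\{0\}$ for
$y\ge1$.
\end{example}

\begin{assumption}\label{as:U}
$\|d_Y(U)\|>0$ and $\|d_Y(-U)\|>0$.
\end{assumption}

\begin{assumption}\label{as:loss}
The map $(y,t)\mapsto\ell_y(t)$ is measurable, and:
\begin{enumerate}
\item each $\ell_y$ is $C^1$ and strictly convex;
\item $\E|\inf_t\ell_Y(t)|<\infty$ and $\E|\ell_Y(G)|<\infty$;
\item $\PP(\Omega_\vee)<1$.
\end{enumerate}
\end{assumption}

Both assumptions are in force throughout. They are Assumption 2.4 and items
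1--3 of Assumption 2.5 of \citet{kb}, written in terms of $d_y$. We do not need
their item 4, a linear lower bound on $\ell_Y$ with a deterministic slope. That
item fails, for instance, when $\ell_y(t)=y\log(1+e^t)$ and $Y$ is uniform on
$(0,1)$.

Their threshold is given by
\begin{equation}\label{eq:threshold}
  \frac1{\delta_\infty}=\min_{t\in\R}\varphi(t),
  \qquad \varphi(t)=\|d_Y(G+tU)\|^2 .
\end{equation}
The minimum is attained: $\varphi$ is continuous, and
$\sqrt{\varphi(t)}\ge\|d_Y(tU)\|-1\to\infty$ as $|t|\to\infty$ by
Assumption~\ref{as:U}. The next two statements are Theorems 2.6 and 2.7 of
\citet{kb}, without item 4.

\begin{theorem}\label{thm:estimator}
As $n,p\to\infty$ with $n/p\to\delta$, the probability that the infimum
\eqref{eq:inf} is attained tends to $1$ if $\delta>\delta_\infty$ and to $0$ if
$\delta<\delta_\infty$.
\end{theorem}

\begin{theorem}\label{thm:system}
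The system \eqref{eq:system} has exactly one solution when
$\delta>\delta_\infty$, and none when $\delta\le\delta_\infty$.
\end{theorem}

The original proof of Theorem~\ref{thm:system} identifies solutions of
\eqref{eq:system} with KKT points of a program in a Hilbert space. It must
therefore compute subdifferentials of an integral functional, produce a
multiplier, show that the multiplier is positive and unique, and prove the
correspondence in both directions. It then decides whether the program has a
minimizer by means of an extremal random variable attached to
\eqref{eq:threshold}, a quantitative coercivity estimate and weak compactness.
Section~\ref{sec:balls} replaces these steps by one comparison inequality and a
convergent subsequence in the plane. Non-existence and uniqueness are read off
the equations directly.

\citet{kb}, like \citet{cs}, derive Theorem~\ref{thm:estimator} from the
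approximate kinematic formula of \citet{almt}. Our proof, in
Appendix~\ref{app:estimator}, invokes no result of integral geometry and no
Gaussian comparison or concentration inequality. It is independent of the proof
of Theorem~\ref{thm:system}.

\section{Minimization over a Family of Balls}\label{sec:balls}

Put $\kappa=1/\delta$. Subtracting from $\ell_y$ its infimum, which is finite
for almost every $y$, changes neither theorem. So we assume from now on that
$\ell_y\ge0$, and define
\[
  \ml(V)=\E[\ell_Y(V)]\in[0,\infty]
\]
for $V$ in the space $L^2$ of square integrable functions of $(G,U,Y)$.
Jensen's inequality gives $\ml(0)\le\ml(G)<\infty$. Also, $\ell_y$ has a
tangent line tending to $+\infty$ in each direction outside $C_y$. Hence for
each $y$ there is a finite $B_y$ with
\begin{equation}\label{eq:growth}
  d_y(x)\le B_y\,(1+\ell_y(x))\qquad\text{for all }x\in\R .
\end{equation}

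Let $Z=\prox[\gamma\ell_Y](aU+\sigma G)$ and $R=aU+\sigma G-Z$. Since
$R=\gamma\ell_Y'(Z)$, the system \eqref{eq:system} reads
\begin{equation}\label{eq:R}
  \|R\|^2=\kappa\sigma^2,\qquad \E[UR]=0,\qquad \E[GR]=\kappa\sigma .
\end{equation}
To a fixed $V\in L^2$ attach the quadratic polynomial
\[
  Q_V(a,\sigma)=\|aU+\sigma G-V\|^2-\kappa\sigma^2 .
\]
With $Z$ held fixed, $Q_Z$ has value $\|R\|^2-\kappa\sigma^2$ and gradient
$2(\E[UR],\,\E[GR]-\kappa\sigma)$ at $(a,\sigma)$. Thus \emph{the system says
that $Q_Z$ and its gradient vanish at $(a,\sigma)$}. The value can always be
made to vanish by the choice of $\gamma$.

\begin{lemma}[Comparison]\label{lm:prox}
For every $a\in\R$ and $\sigma>0$ there is $\gamma>0$ such that
$Z=\prox[\gamma\ell_Y](aU+\sigma G)$ lies in $L^2$, satisfies
$Q_Z(a,\sigma)=0$, and obeys
\begin{equation}\label{eq:compare}
  \ml(Z)\le\ml(V)+\frac{Q_V(a,\sigma)}{2\gamma}\qquad\text{for all }V\in L^2 .
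\end{equation}
\end{lemma}

If the gradient does not vanish, then $Q_Z$ is negative at a nearby point, and
\eqref{eq:compare} at that point produces a smaller loss. This suggests making
the loss as small as possible. Call $(a,\sigma,V)\in\R\times[0,\infty)\times L^2$
\emph{feasible} if $Q_V(a,\sigma)\le0$, that is, if $V$ lies in the ball of
radius $\sqrt\kappa\,\sigma$ about $aU+\sigma G$. Set
\[
  m=\inf\{\ml(V):(a,\sigma,V)\text{ is feasible}\}\le\ml(0)<\infty .
\]
This minimization problem is not new. The balls appear, with $a=0$, in
\citet{bk}, and their union is the feasible set of \citet{kb} in the variable
$V=aU+v$. We need two facts about it. Only the first involves the threshold.

\begin{lemma}[Boundedness]\label{lm:bounded}
Let $\delta>\delta_\infty$. If $(a_k,\sigma_k,V_k)$ are feasible and
$\sup_k\ml(V_k)<\infty$, then the sequence $(a_k,\sigma_k)$ is bounded.
\end{lemma}

\begin{lemma}[Non-degeneracy]\label{lm:nondeg}
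$\ml(aU)>m$ for every $a\in\R$.
\end{lemma}

The remaining assertions of Theorem~\ref{thm:system} require no optimization.

\begin{lemma}[Necessity and uniqueness]\label{lm:unique}
If \eqref{eq:R} has a solution, then $\delta>\delta_\infty$ and there is no
other solution.
\end{lemma}

The four lemmas are proved in Appendices~\ref{app:prox}--\ref{app:unique}.

\begin{proof}[Proof of Theorem~\ref{thm:system}]
By Lemma~\ref{lm:unique}, it remains to find a solution when
$\delta>\delta_\infty$. Take feasible $(a_k,\sigma_k,V_k)$ with
$\ml(V_k)\to m$. By Lemma~\ref{lm:bounded} we may assume that
$(a_k,\sigma_k)\to(a,\sigma)$. The triangle inequality then gives
\begin{equation}\label{eq:limsup}
  \limsup_k\|aU+\sigma G-V_k\|\le\sqrt\kappa\,\sigma .
\end{equation}
If $\sigma=0$, a subsequence of $V_k$ tends to $aU$ almost surely, and Fatou's
lemma gives $\ml(aU)\le m$. This contradicts Lemma~\ref{lm:nondeg}, so
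$\sigma>0$.

Let $(\gamma,Z)$ be given by Lemma~\ref{lm:prox} at $(a,\sigma)$. Taking
$V=V_k$ in \eqref{eq:compare} and using \eqref{eq:limsup}, we get
$\ml(Z)\le m$. Next let $(\gamma',Z')$ be given by the same lemma at an
arbitrary $(a',\sigma')\in\R\times\R_{>0}$. Since $(a',\sigma',Z')$ is
feasible,
\[
  m\le\ml(Z')\le\ml(Z)+\frac{Q_Z(a',\sigma')}{2\gamma'}
   \le m+\frac{Q_Z(a',\sigma')}{2\gamma'} .
\]
So $Q_Z\ge0$ on the open half-plane $\R\times\R_{>0}$, while
$Q_Z(a,\sigma)=0$. Its gradient therefore vanishes at $(a,\sigma)$, and
$(a,\sigma,\gamma)$ solves \eqref{eq:R}.
\end{proof}

\appendix

\section{Derivation of the threshold from least squares:
Theorem~\ref{thm:estimator}}\label{app:estimator}

Let $n>p$, and write $|\cdot|$ for the Euclidean norm of a vector. After a
rotation, $\bm w$ is the first basis vector. The design matrix is then
$\bm X=[\bm u,\bm A]$, where the $n\times(p-1)$ standard Gaussian matrix
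$\bm A$ is independent of $(\bm u,\bm y)$. Almost surely, any $p$ rows of
$\bm X$ are linearly independent.

Let $C=\prod_iC_{y_i}$ and $\rho_y(x)=x\,I\{x\notin C_y\}$, so that
$|\rho_y|=d_y$ and $(d_y^2)'=2\rho_y$. Draw $\bm g\sim N(0,I_n)$ independently
of the data and consider the convex $C^1$ problem
\begin{equation}\label{eq:aux}
  \min_{\bm b\in\R^p}\ \sum_{i=1}^n d_{y_i}(g_i+\bm x_i^\top\bm b)^2 .
\end{equation}
This amounts to projecting $\bm g$ on the cone $C+\operatorname{range}(\bm X)$,
which is finitely generated and hence closed. So a minimizer $\bm b$ exists,
and the residual $\bm r=(\rho_{y_i}(g_i+\bm x_i^\top\bm b))_{i\in[n]}$ does not
depend on its choice. Stationarity reads $\bm X^\top\bm r=0$. In particular,
either $\bm r=0$ or $\bm r$ has more than $p$ nonzero entries.

Let $\bm r^0$ be the residual obtained when $\bm X$ is replaced by the single
column $\bm u$, and let $N$ be the number of its nonzero entries. The three
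lemmas below show that
\[
  \PP(N>p)\le\PP\big(\eqref{eq:inf}\text{ is attained}\big)\le2\,\PP(N>p)
\]
and that $N/n\to1/\delta_\infty$ in probability. Since $p/n\to1/\delta$, this
proves Theorem~\ref{thm:estimator}.

The first two lemmas are concrete forms of known facts about conic intrinsic
volumes: the interlacing inequalities in \citet{almt}, and the kinematic
formula for a cone and a subspace \citep[Theorem~5.1]{al}. See \citet{ku} for
the intrinsic volumes that arise in linear separability. We prove both lemmas
directly.

\begin{lemma}
$\PP(\bm r\ne0)\le\PP\big(\eqref{eq:inf}\text{ is attained}\big)
\le2\,\PP(\bm r\ne0)$.
\end{lemma}

\begin{proof}
Suppose $\bm r\ne0$. If $\bm X\bm b\in C$, the numbers $r_i\bm x_i^\top\bm b$
are nonpositive and sum to zero. Then $\bm x_i^\top\bm b=0$ for more than $p$
indices, so $\bm b=0$. The continuous, positively homogeneous function
$\sum_id_{y_i}(\bm x_i^\top\bm b)$ thus vanishes only at $0$, and tends to
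infinity with $|\bm b|$. By \eqref{eq:growth} so does the objective in
\eqref{eq:inf}, and its infimum is attained.

Conversely, fix data for which \eqref{eq:inf} has a minimizer $\hat{\bm b}$,
and put $s_i=\ell_{y_i}'(\bm x_i^\top\hat{\bm b})$. Then $\bm X^\top\bm s=0$
and $\bm s^\top\bm c\le0$ for all $\bm c\in C$. So $\bm r=0$ forces
$\bm s^\top\bm g\le0$, which has probability $1/2$ if $\bm s\ne0$. If
$\bm s=0$, then $C=\{0\}$, and $\bm r\ne0$ almost surely because $n>p$.
\end{proof}

\begin{lemma}
$\PP(\bm r\ne0)=\PP(N>p)$.
\end{lemma}

\begin{proof}
Condition on $(\bm u,\bm y)$ and fix a set $S\subset[n]$ with more than $p$
elements. It suffices to show that $\PP(\supp\bm r=S)=\PP(\supp\bm r^0=S)$.

Let $\bm b=(t,\bm\beta)$ minimize $\sum_{i\in S}(g_i+\bm x_i^\top\bm b)^2$. Put
$\bm h=\bm g+\bm A\bm\beta$ and $\bm e=\bm g+\bm X\bm b=\bm h+t\bm u$. At a
point whose residual has support $S$, the stationarity condition of
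\eqref{eq:aux} coincides with the normal equations of this least squares
problem. Therefore
\begin{equation}\label{eq:event}
  \supp\bm r=S\iff
  e_i\notin C_{y_i}\text{ for all }i\in S
  \ \text{ and }\ e_i\in C_{y_i}\text{ for all }i\notin S .
\end{equation}
Let $P$ be the orthogonal projection on
$F=\{\bm v\in\R^n:\bm v_{S^c}=0,\ \bm u^\top\bm v=0\}$, a space of dimension
at least $p$, and let $P^\perp=I_n-P$. Minimizing over $t$ first gives
\[
  \bm e_S=(P\bm h)_S,\qquad
  \bm e_{S^c}=\bm h_{S^c}-\frac{\bm u_S^\top\bm h_S}{|\bm u_S|^2}\,\bm u_{S^c},
\]
and shows that $\bm\beta$ minimizes $|P\bm g+P\bm A\bm\beta|$. The expression
for $\bm e_{S^c}$ is linear in $\bm h$ and vanishes on $F$, so it is a linear
function of $P^\perp\bm h$. As the $C_{y_i}$ are cones, \eqref{eq:event} is a
condition on the pair
\[
  \left(\frac{P\bm h}{|P\bm h|},\ \frac{P^\perp\bm h}{\sqrt{1+|\bm\beta|^2}}\right),
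\]
and this condition depends only on $(\bm u,\bm y,S)$.

Now $P\bm h$ is the residual of a standard Gaussian vector of $F$ after
regression on $p-1<\dim F$ independent ones. It is almost surely nonzero, and
by rotation invariance its direction is uniform on the unit sphere of $F$. Both
$P\bm h$ and $\bm\beta$ are functions of $(P\bm g,P\bm A)$, which is
independent of $(P^\perp\bm g,P^\perp\bm A)$. So, given $(P\bm g,P\bm A)$, the
second member of the pair is a standard Gaussian vector of $F^\perp$. The pair
thus has the law of $(P\bm g/|P\bm g|,\,P^\perp\bm g)$. This is the pair that
decides, by the same condition, whether $\supp\bm r^0=S$.
\end{proof}

\begin{lemma}
$N/n\to1/\delta_\infty$ in probability.
\end{lemma}

\begin{proof}
We have $N=\#\{i:g_i+\hat t u_i\notin C_{y_i}\}$, where $\hat t$ minimizes the
convex function $\varphi_n(t)=n^{-1}\sum_id_{y_i}(g_i+tu_i)^2$. Each $\rho_y$
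is nondecreasing and nonconstant, so $x\mapsto\E[\rho_y(G+x)]$ is strictly
increasing. Hence so is $\varphi'(t)=2\E[U\rho_Y(G+tU)]$.

Let $t_*$ minimize $\varphi$ and let $\eps>0$. By the law of large numbers,
$\varphi_n'(t_*-\eps)<0<\varphi_n'(t_*+\eps)$ with probability tending to one,
and then $|\hat t-t_*|\le\eps$. In that case, replacing $\hat t$ by $t_*$ in
the count affects only indices with $|g_i+t_*u_i|\le\eps|u_i|$. Their
proportion tends to $\PP(|G+t_*U|\le\eps|U|)$, which vanishes as $\eps\to0$.
Thus $N/n\to\PP(G+t_*U\notin C_Y)$ in probability. Gaussian integration by
parts, followed by $\varphi'(t_*)=0$, gives
\[
  \PP(G+t_*U\notin C_Y)=\E[G\rho_Y(G+t_*U)]
  =\E[(G+t_*U)\rho_Y(G+t_*U)]=\varphi(t_*)=1/\delta_\infty .\qedhere
\]
\end{proof}

\section{The comparison inequality: Lemma~\ref{lm:prox}}\label{app:prox}

Put $W=aU+\sigma G$ and $R_\gamma=W-\prox[\gamma\ell_Y](W)$ for $\gamma\ge0$.
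By the definition of the proximal operator, for every $V$ we have pointwise
\begin{equation}\label{eq:pointwise}
  2\gamma\,\ell_Y(W-R_\gamma)+R_\gamma^2\le2\gamma\,\ell_Y(V)+(W-V)^2 .
\end{equation}
The choice $V=0$ gives the integrable bound
$R_\gamma^2\le2\gamma\ell_Y(0)+W^2$. For each outcome, $R_\gamma$ is the zero
of $r\mapsto r-\gamma\ell_Y'(W-r)$. This function is strictly increasing in $r$
and continuous in $\gamma$, so $R_\gamma$ is continuous in $\gamma$, with
$R_0=0$. By dominated convergence, $\gamma\mapsto\|R_\gamma\|$ is continuous on
$[0,\infty)$.

Outside $\Omega_\vee$, the function $|\ell_Y'|$ is bounded away from zero on
compact sets. There the identity $|R_\gamma|=\gamma|\ell_Y'(W-R_\gamma)|$
forces $|R_\gamma|\to\infty$ as $\gamma\to\infty$. Since $\PP(\Omega_\vee)<1$,
Fatou's lemma gives $\|R_\gamma\|\to\infty$. So
$\|R_\gamma\|^2=\kappa\sigma^2$ for some $\gamma>0$. For this $\gamma$, the
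expectation of \eqref{eq:pointwise} is \eqref{eq:compare}. \qed

\section{Boundedness and non-degeneracy}

\subsection{Proof of Lemma~\ref{lm:bounded}}

We use the standard device of normalizing an unbounded sequence. Suppose that,
along a subsequence, $\lambda_k=|a_k|+\sigma_k\to\infty$ and
$(a_k,\sigma_k)/\lambda_k\to(a,\sigma)\ne(0,0)$. Then
$\ell_Y(V_k)/\lambda_k\to0$ in $L^1$, hence almost surely along a further
subsequence. By \eqref{eq:growth}, $d_Y(V_k)/\lambda_k\to0$ almost surely.
Since $d_Y$ is $1$-Lipschitz and positively homogeneous,
\[
  d_Y(aU+\sigma G)=\lim_k\frac{d_Y(a_kU+\sigma_kG)}{\lambda_k}
  \le\liminf_k\frac{|a_kU+\sigma_kG-V_k|}{\lambda_k}
  \qquad\text{almost surely.}
\]
Fatou's lemma and feasibility give $\|d_Y(aU+\sigma G)\|^2\le\kappa\sigma^2$.
If $\sigma=0$, this contradicts Assumption~\ref{as:U}. If $\sigma>0$, it says
that $\varphi(a/\sigma)\le1/\delta$, which contradicts $\delta>\delta_\infty$.
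\qed

\subsection{Proof of Lemma~\ref{lm:nondeg}}

We may assume $\ml(aU)<\infty$. To first order, moving from $aU$ in the
direction $G$ costs nothing, and it leaves room in the ball for a step against
the derivative $\xi=\ell_Y'(aU)$. To justify differentiation we truncate. For
$T>0$ let
\[
  A=\big\{\max\big(|G|,\,|\ell_Y'(aU-1)|,\,|\ell_Y'(aU+1)|\big)\le T\big\},
  \qquad H=\big(G-\tfrac12\sqrt\kappa\,\sign\xi\big)I_A .
\]
As $T\to\infty$, the event $A$ increases to the whole space, and $\xi\ne0$
outside $\Omega_\vee$. So we can fix $T$ with
$\|GI_{A^c}\|\le\frac12\sqrt\kappa$ and $\E[|\xi|I_A]>0$. Then
$\|G-H\|\le\sqrt\kappa$, so $(a,\eps,aU+\eps H)$ is feasible for every
$\eps>0$.

The variable $H$ is bounded and vanishes outside $A$. On $A$ we have
$|\ell_Y'|\le T$ throughout $[aU-1,aU+1]$. By bounded convergence,
\[
  \lim_{\eps\downarrow0}\frac{\ml(aU+\eps H)-\ml(aU)}{\eps}
  =\E[\xi H]=-\tfrac12\sqrt\kappa\,\E[|\xi|I_A]<0,
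\]
where $\E[\xi GI_A]=0$ by the symmetry $G\mapsto-G$. Hence
$m\le\ml(aU+\eps H)<\ml(aU)$ for small $\eps$. \qed

\section{Necessity and uniqueness: Lemma~\ref{lm:unique}}\label{app:unique}

Let $(a,\sigma,\gamma)$ solve \eqref{eq:R}. Because $R=\gamma\ell_Y'(Z)$, we
have $R>0$ when $C_Y=(-\infty,0]$ and $R<0$ when $C_Y=[0,\infty)$. Therefore
$xR\le d_Y(x)|R|$ for all $x\in\R$, strictly if $x$ is interior to $C_Y$. For
any $t$, the variable $G+tU$ is interior to $C_Y$ with positive probability,
since $\PP(\Omega_\vee)<1$ and $G$ is independent of $(U,Y)$. Thus
\[
  \kappa\sigma=\E[(G+tU)R]<\E\big[d_Y(G+tU)\,|R|\big]
  \le\sqrt{\varphi(t)}\,\sqrt\kappa\,\sigma .
\]
At a minimizer $t$ of $\varphi$ this gives $\kappa<1/\delta_\infty$, that is,
$\delta>\delta_\infty$.

For uniqueness we use the usual monotonicity argument for complementarity
problems. Let $(a_i,\sigma_i,\gamma_i)$, $i=1,2$, be solutions, with
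corresponding $Z_i$ and $R_i$. Since $Z_j=a_jU+\sigma_jG-R_j$, the equations
\eqref{eq:R} give
\[
  \E[R_iZ_j]=\kappa\sigma_i\sigma_j-\E[R_iR_j]
  =\|R_i\|\,\|R_j\|-\E[R_iR_j]\ge0,
\]
with equality when $i=j$. Consequently
\[
  \E\big[(\ell_Y'(Z_1)-\ell_Y'(Z_2))(Z_1-Z_2)\big]
  =-\frac{\E[R_1Z_2]}{\gamma_1}-\frac{\E[R_2Z_1]}{\gamma_2}\le0 .
\]
As $\ell_Y'$ is strictly increasing, $Z_1=Z_2$ almost surely. Finally, by
\eqref{eq:R}, a solution is determined by its $Z$:
\[
  a=\E[UZ],\qquad \sigma=\frac{\E[GZ]}{1-\kappa},\qquad
  \gamma=\frac{\sqrt\kappa\,\sigma}{\|\ell_Y'(Z)\|}.
\]
The two solutions therefore coincide. \qed

\end{document}
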